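\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lBK}{\underline h^{BK}}
\newcommand{\uBK}{h^{BK}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The Optimal Finite-Scale Comparison between\\ Lower Brin--Katok Local Entropy and Katok Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi proved that $h^K_\mu(6\epsilon,\delta)\le\lBK_\mu(\epsilon)$ for every ergodic measure $\mu$ of a continuous map on a compact metric space. We show that
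\[
        h^K_\mu(c\epsilon,\delta)\le\lBK_\mu(\epsilon)
\]
holds in this generality if and only if $c>1$, and we extend the inequality to non-ergodic measures. We also prove a Brin--Katok formula at a fixed scale: every system carries one invariant measure whose local entropy computes the Katok entropy of each ergodic measure at all but countably many scales. Finally, up to countably many scales, we determine all triples of functions that occur as the Katok, lower Brin--Katok and upper Brin--Katok entropies of an ergodic measure.
\end{abstract}

\section{Introduction}

This paper determines how Katok covering entropy and Brin--Katok local entropy are related when the scale is held fixed. A \emph{system} $(\XX,d,T)$ consists of a compact metric space and a continuous self-map, which need not be invertible. We write $\MM(\XX)\supset\MM_T(\XX)\supset\EE_T(\XX)$ for the sets of all, invariant, and ergodic Borel probability measures. The entropies mentioned below are defined in Section~2.

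\subsection{Background}

The entropy of an ergodic measure $\mu$ can be read from Bowen balls of radius $\epsilon$ in two ways. Katok \cite{Katok80} counts the balls needed to cover a set of measure greater than $\delta$, which gives a growth rate $h^K_\mu(\epsilon,\delta)$. Brin and Katok \cite{BK83} measure the ball around a typical point, which gives lower and upper decay rates $\lBK_\mu(\epsilon)$ and $\uBK_\mu(\epsilon)$. All three tend to $h_\mu(T)$ as $\epsilon\downarrow0$.

When the entropy is infinite, the information lies in the dependence on $\epsilon$. This is the idea behind the metric mean dimension of Lindenstrauss and Weiss \cite{LW00}. Lindenstrauss and Tsukamoto \cite{LT18} proved a variational principle for it in terms of rate-distortion functions. Versions using Katok entropy, partitions, and upper Brin--Katok entropy were obtained by Velozo and Velozo \cite{VV17}, Gutman and \'Spiewak \cite{GS21}, and Shi \cite{Shi21}.

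The case of lower Brin--Katok entropy was left open in \cite{Shi21}. Shi settled it in \cite{Shi26} by proving
\begin{equation}\label{eq:shi}
        h^K_\mu(6\epsilon,\delta)\le\lBK_\mu(\epsilon)
        \qquad\bigl(\mu\in\EE_T(\XX),\ \epsilon>0,\ 0<\delta<1\bigr),
\end{equation}
and did not try to optimize the factor $6$.

Related results are known in information theory. Kieffer's sample converse \cite{Kie91}, in the form given by Kontoyiannis and Zhang \cite{KZ02}, bounds the decay rate of distortion balls from below by the rate-distortion function, for any reference measure. The paper \cite{KZ02} also studies universal reference measures. In that theory any string may serve as a codeword. In Katok entropy, the centre of a ball must be an orbit of $T$.

\subsection{The problem}

The proof of \eqref{eq:shi} follows a long orbit by a concatenation of shorter orbit segments. Without a shadowing or specification property, this concatenation need not be close to an orbit. The ball is therefore recentred at one of its own points, and this step alone doubles the radius. It is not evident whether any such loss is really present.

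\begin{center}
\textit{Which constants can replace $6$ in \eqref{eq:shi}? More generally, what are all the relations among the functions $h^K_\mu(\cdot,\delta)$, $\lBK_\mu(\cdot)$ and $\uBK_\mu(\cdot)$?}
\end{center}

\subsection{Main results}

An arbitrarily small increase of the radius is enough, and ergodicity can be dropped.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<\epsilon'$ and $\delta\in(0,1)$. Every $\mu\in\EE_T(\XX)$ satisfies
\[
        h^K_\mu(\epsilon',\delta)\le\lBK_\mu(\epsilon).
\]
More generally, if $\mu\in\MM_T(\XX)$ and $\mu\{x:\lBK_\mu(x,\epsilon)\le a\}>\delta$, then $h^K_\mu(\epsilon',\delta)\le a$.
\end{theorem}

Katok entropy is monotone in the scale. For ergodic $\mu$ it follows that $h^K_\mu(\epsilon,\delta)\le\lBK_\mu(\epsilon)$ for all but countably many $\epsilon$. This inequality becomes an equality if the balls are weighed with a suitable measure, and one measure serves for all $\mu$.

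\begin{theorem}\label{thm:formula}
Every system has a measure $\nu_*\in\MM_T(\XX)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\mu\in\MM_T(\XX)$, $\nu\in\MM(\XX)$ and $0<\epsilon<\epsilon'$, then
$\uBK_{\nu_*}(x,\epsilon')\le\lBK_\nu(x,\epsilon)$ for $\mu$-a.e.\ $x$.
\item[(ii)] If $\mu\in\EE_T(\XX)$, then for every $\epsilon$ outside a countable set depending on $\mu$, and every $\delta\in(0,1)$,
\[
        \lim_{n\to\infty}-\frac1n\log\nu_*(B_n(x,\epsilon))
        =\underline h^K_\mu(\epsilon,\delta)=h^K_\mu(\epsilon,\delta)
        \quad\text{for $\mu$-a.e.\ }x.
\]
\end{enumerate}
\end{theorem}

In a uniquely ergodic system $\nu_*=\mu$, so there $h^K_\mu(\epsilon,\delta)=\lBK_\mu(\epsilon)=\uBK_\mu(\epsilon)$ for all but countably many $\epsilon$.

One cannot take $\epsilon'=\epsilon$ in Theorem~\ref{thm:main}, even for the lower Katok entropy.

\begin{theorem}\label{thm:endpoint}
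There are a system and an ergodic measure $\mu$ such that, for every $\delta\in(0,1)$,
\[
        \lBK_\mu(1)=0
        \qquad\text{and}\qquad
        \underline h^K_\mu(1,\delta)\ge\tfrac12\log2.
\]
The same example works if the entropies are defined with closed balls.
\end{theorem}

Thus $6$ can be replaced by $c$ in \eqref{eq:shi} exactly when $c>1$. Our last theorem answers the second question. Apart from Theorem~\ref{thm:main}, the only relations are the trivial one and a bound that comes from the triangle inequality.

\begin{theorem}\label{thm:profiles}
Let $\kappa,\varphi,\psi:(0,\infty)\to[0,\infty)$ be nonincreasing functions that vanish for large arguments. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a system and an ergodic measure $\mu$ such that, for all but countably many $\epsilon$ and all $\delta\in(0,1)$,
\[
        h^K_\mu(\epsilon,\delta)=\kappa(\epsilon),\qquad
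        \lBK_\mu(\epsilon)=\varphi(\epsilon),\qquad
        \uBK_\mu(\epsilon)=\psi(\epsilon).
\]
\item[(ii)] For all but countably many $\epsilon$,
\[
        \kappa(\epsilon)\le\varphi(\epsilon)\le\psi(\epsilon)\le\kappa(\epsilon/2).
\]
\end{enumerate}
\end{theorem}

We do not classify the values at the countably many exceptional scales. Theorem~\ref{thm:endpoint} shows that they can violate the inequalities in (ii). For topological spanning and separation numbers, irregular behaviour at a fixed scale was exhibited earlier by Just and Xin \cite{JX17}.

\subsection*{Idea of proof}

Suppose that $\lBK_\mu(\epsilon)<a$. By Borel--Cantelli and Fubini, for infinitely many $n$ some Bowen ball of radius $\epsilon$ contains a set of uniformly typical points of measure at least $n^{-2}e^{-an}$. We pair these points with the centre of the ball and average along orbits. This is Misiurewicz's construction \cite{Mis76}, in the relative form of Ledrappier and Walters \cite{LW77}. It produces a joining of $\mu$ with an invariant measure $\nu'$ in which the two orbits stay within $\epsilon$ forever and share information at rate at most $a$. Shannon's random coding argument, with centres drawn from $\nu'$, then gives an efficient cover at every large time. The centres are orbits, so no recentring is needed.

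To obtain $\nu_*$ we combine Ryabko's universal mixture \cite{Rya88} with the first-order condition for log-optimal choices \cite{BC80,KZ02}, applied to the convex set $\MM_T(\XX)$. The examples are built over the dyadic odometer.

\subsection*{Organization}

Section~2 fixes notation and records three elementary estimates. Theorems~\ref{thm:main} and~\ref{thm:formula} are proved in Section~3, Theorem~\ref{thm:endpoint} in Section~4, and Theorem~\ref{thm:profiles} in Section~5.

\section{Notation and preliminaries}

Put $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$ and $B_n(x,r)=\{y:d_n(x,y)<r\}$.

\smallskip
\noindent\textit{Measure-theoretic entropies.}
For any $\nu\in\MM(\XX)$ define the Borel functions
\[
        \lBK_\nu(x,r)=\liminf_{n\to\infty}-\frac1n\log\nu(B_n(x,r)),
        \qquad
        \uBK_\nu(x,r)=\limsup_{n\to\infty}-\frac1n\log\nu(B_n(x,r)),
\]
with values in $[0,\infty]$. If $\mu$ is ergodic, the inclusion $B_{n+1}(x,r)\subset T^{-1}B_n(Tx,r)$ shows that $\lBK_\mu(\cdot,r)$ and $\uBK_\mu(\cdot,r)$ are $\mu$-a.e.\ constant. We call the constants $\lBK_\mu(r)$ and $\uBK_\mu(r)$. Let $N^\delta_\mu(n,r)$ be the smallest size of a set $C\subset\XX$ with $\mu(\bigcup_{y\in C}B_n(y,r))>\delta$. The upper and lower limits of $\frac1n\log N^\delta_\mu(n,r)$ are $h^K_\mu(r,\delta)$ and $\underline h^K_\mu(r,\delta)$. They are finite by compactness. These are the conventions of \cite{Shi26}.

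\smallskip
\noindent\textit{Partitions.}
For a finite Borel partition $\PP$, let $\PP_n=\bigvee_{j<n}T^{-j}\PP$, let $\PP_n(x)$ be the atom containing $x$, and let $h_\mu(\PP)=\lim\frac1nH_\mu(\PP_n)$. The Shannon--McMillan--Breiman (SMB) theorem says that $-\frac1n\log\mu(\PP_n(x))\to h_\mu(\PP)$ a.e.\ when $\mu$ is ergodic. For an invariant measure, $h_\mu(\PP)$ is the average of the entropies of $\PP$ over the ergodic components \cite[Theorem~8.4]{Wal82}.

\smallskip
\noindent\textit{Elementary estimates.}
On any probability space, Markov's inequality and Borel--Cantelli give
\begin{equation}\label{eq:markov}
        Y_n\ge0,\quad\int Y_n\le1\ \text{ for all }n
        \quad\Longrightarrow\quad
        \text{almost surely, }Y_n\le n^2\text{ for all large }n.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\mu,\nu\in\MM(\XX)$, $r>0$, $a\ge0$ and $\delta\in(0,1)$.
\begin{enumerate}
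\item[(a)] If $\mu\{x:\uBK_\nu(x,r)\le a\}>\delta$, then $h^K_\mu(r,\delta)\le a$.
\item[(b)] If $\underline h^K_\mu(r,\delta)<a$, then some $\nu_0\in\MM(\XX)$ satisfies $\mu\{x:\lBK_{\nu_0}(x,r)\le a\}\ge\delta$.
\item[(c)] $\uBK_\mu(x,2r)\le\uBK_\nu(x,r)$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta>0$. There is $\delta'>\delta$ such that, for large $n$, the set of $x$ with $\nu(B_n(x,r))\ge e^{-(a+\eta)n}$ has $\mu$-measure at least $\delta'$. Draw $\lceil e^{(a+2\eta)n}\rceil$ centres independently from $\nu$. Each such $x$ is left uncovered with probability at most $\exp(-e^{\eta n})$. So for large $n$ some choice of centres covers measure greater than $\delta$.

(b) For infinitely many $n$ there is a set $C_n$ of at most $e^{an}$ centres whose balls cover measure greater than $\delta$. Let $\nu_0$ be the mixture of the uniform measures on these sets, with weights proportional to $n^{-2}$. The points covered for infinitely many $n$ have $\mu$-measure at least $\delta$, and they satisfy $\lBK_{\nu_0}(x,r)\le a$.

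(c) If $x\in B_n(y,r)$, then $B_n(y,r)\subset B_n(x,2r)$. Hence
\[
        \int\frac{\nu(B_n(x,r))}{\mu(B_n(x,2r))}\,d\mu(x)
        =\int\!\!\int_{B_n(y,r)}\frac{d\mu(x)}{\mu(B_n(x,2r))}\,d\nu(y)\le1,
\]
and \eqref{eq:markov} applies.
\end{proof}

\noindent\textit{The odometer.}
Let $\ZZ_2$ be the group of dyadic integers $\theta=\sum_{k\ge0}\theta_k2^k$, with Haar measure $m$. The digits $\theta_k$ are independent fair bits. The map $\theta\mapsto\theta+1$ is ergodic and has zero entropy, and its product with a Bernoulli shift is ergodic. Let $v(\theta)$ be the position of the first nonzero digit, with $v(0)=\infty$. In Sections~4 and~5 we use the sequence
\[
        p_1=4,\qquad p_{i+1}=4^{2p_i+1}.
\]

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}}

The first three steps prove the following statement, which turns a lower limit into an upper limit.

\begin{proposition}\label{prop:key}
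Let $\mu\in\EE_T(\XX)$, $\nu\in\MM(\XX)$ and $0<\epsilon<\epsilon'$. Suppose that $\lBK_\nu(x,\epsilon)<a<\infty$ on a set of positive $\mu$-measure. Then there is $\nu'\in\EE_T(\XX)$ such that $\uBK_{\nu'}(x,\epsilon')\le a$ for $\mu$-a.e.\ $x$.
\end{proposition}

Put $\gamma=(\epsilon'-\epsilon)/2$. Choose a finite Borel partition $\PP$ whose atoms have diameter less than $\gamma$ and $\mu$-null boundary, and set $h=h_\mu(\PP)$.

\subsection{Step 1. One ball containing many typical points}

By the theorems of Birkhoff, SMB and Egorov, there is a Borel set $G$ with $\mu(G)>0$ on which $\lBK_\nu(x,\epsilon)<a$ and on which
\begin{equation}\label{eq:uniform}
        \frac1n\sum_{j<n}\delta_{T^jx}\to\mu
        \qquad\text{and}\qquad
        -\frac1n\log\mu(\PP_n(x))\to h
\end{equation}
uniformly in $x$. The first convergence is in the weak-$*$ topology.

\medskip
\noindent\textbf{Claim 1.} For infinitely many $n$ there are $y_n\in\XX$ and a nonempty set $D_n\subset G\cap B_n(y_n,\epsilon)$, whose points lie in distinct atoms of $\PP_n$, such that
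\[
        \log|D_n|\ge n(h-a)-o(n).
\]

\noindent\textit{Proof of Claim 1.} Let $E_n=\{x\in G:\nu(B_n(x,\epsilon))>e^{-an}\}$. Every point of $G$ lies in infinitely many $E_n$, so $\sum_n\mu(E_n)=\infty$. Thus $\mu(E_n)\ge n^{-2}$ for infinitely many $n$. For these $n$,
\[
        \int\mu(G\cap B_n(y,\epsilon))\,d\nu(y)
        =\int_G\nu(B_n(x,\epsilon))\,d\mu(x)\ge n^{-2}e^{-an}.
\]
Choose $y_n$ with $\mu(G\cap B_n(y_n,\epsilon))\ge n^{-2}e^{-an}$. Form $D_n$ by taking one point of this set from each atom of $\PP_n$ that meets it. By \eqref{eq:uniform}, each of these atoms has measure at most $e^{-nh+o(n)}$.
\qed

\subsection{Step 2. From the ball to an ergodic joining}

\textbf{Claim 2.} There are an ergodic $(T\times T)$-invariant measure $\lambda$, with first marginal $\mu$ and some second marginal $\nu'$, and a finite Borel partition $\QQ$ of $\XX$ into sets of diameter less than $\gamma$, such that
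\begin{equation}\label{eq:joining}
        \lambda\{(x,y):d(x,y)\le\epsilon\}=1,
        \qquad
        h_\lambda(\PP\times\QQ)-h_{\nu'}(\QQ)\ge h-a.
\end{equation}

\noindent\textit{Proof of Claim 2.} For $n$ as in Claim 1, put
\[
        \sigma_{n,j}=\frac1{|D_n|}\sum_{x\in D_n}\delta_{(T^jx,T^jy_n)},
        \qquad
        \lambda_n=\frac1n\sum_{j<n}\sigma_{n,j}.
\]
Pass to a subsequence along which $\lambda_n\to\bar\lambda$. The limit is invariant, and its first marginal is $\mu$ by \eqref{eq:uniform}. It is carried by the closed set $\{d\le\epsilon\}$, because every $\lambda_n$ is. Choose $\QQ$ with atoms of diameter less than $\gamma$ whose boundaries are null for the second marginal of $\bar\lambda$. We regard $\PP$ as a partition of the first coordinate and $\QQ$ as a partition of the second.

Fix $k\ge1$. For each $0\le s<k$, the interval $[0,n)$ is covered by $[0,s)$ and the intervals $[j,j+k)$ with $0\le j<n$ and $j\equiv s\pmod k$. Apply subadditivity of entropy to each of these $k$ covers and add the results:
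\[
        k\log|D_n|=kH_{\sigma_{n,0}}(\PP_n)
        \le\sum_{j<n}H_{\sigma_{n,j}}(\PP_k)+k^2\log|\PP|.
\]
The second coordinate is constant under $\sigma_{n,j}$, so $H_{\sigma_{n,j}}(\PP_k)=H_{\sigma_{n,j}}(\PP_k\mid\QQ_k)$. Conditional entropy is concave in the measure. Therefore
\[
        k\log|D_n|\le nH_{\lambda_n}(\PP_k\mid\QQ_k)+k^2\log|\PP|.
\]
The atoms of $\PP_k\times\QQ_k$ have $\bar\lambda$-null boundary. Dividing by $n$ and passing to the limit gives $H_{\bar\lambda}(\PP_k\mid\QQ_k)\ge k(h-a)$. Letting $k\to\infty$, we see that $\bar\lambda$ and its second marginal satisfy \eqref{eq:joining}.

Almost every ergodic component of $\bar\lambda$ is carried by $\{d\le\epsilon\}$. Almost every one has first marginal $\mu$, since $\mu$ is ergodic. The difference of entropies in \eqref{eq:joining} is the average of the corresponding differences for the components. So some component $\lambda$ has all the required properties.
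\qed

\subsection{Step 3. From the joining to all large times}

The measure $\nu'$ is ergodic, being a factor of $\lambda$. For $A\in\PP_n$, let $W(A)$ be the union of the atoms $C\in\QQ_n$ with $\lambda(A\times C)>0$. By \eqref{eq:joining} and invariance, each such $A\times C$ contains a pair at $d_n$-distance at most $\epsilon$. Since $A$ and $C$ have $d_n$-diameter less than $\gamma$,
\[
        W(A)\subset B_n(x,\epsilon')\qquad\text{for all }x\in A.
\]
With $A=\PP_n(x)$ and $C=\QQ_n(y)$, define $\lambda$-almost everywhere
\[
        Y_n(x,y)=\frac{\mu(A)\,\nu'(C)}{\lambda(A\times C)\,\nu'(W(A))}.
\]
Summing first over $C$ and then over $A$ gives $\int Y_n\,d\lambda=1$. By \eqref{eq:markov}, for $\lambda$-a.e.\ $(x,y)$ and all large $n$,
\[
        \nu'(B_n(x,\epsilon'))\ge
        \frac1{n^2}\cdot\frac{\mu(\PP_n(x))\,\nu'(\QQ_n(y))}{\lambda(\PP_n(x)\times\QQ_n(y))}.
\]
Apply the SMB theorem to $\mu$, $\nu'$ and $\lambda$. For $\mu$-a.e.\ $x$ we obtain
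\[
        \uBK_{\nu'}(x,\epsilon')\le h+h_{\nu'}(\QQ)-h_\lambda(\PP\times\QQ)\le a.
\]
This proves Proposition~\ref{prop:key}. Taking $\nu=\mu$ and applying Lemma~\ref{lem:basic}(a) to $\nu'$ proves the first assertion of Theorem~\ref{thm:main}.

\subsection{Step 4. A universal invariant measure}

For each $i\ge1$ fix a finite Borel partition $\PP^i$ into sets of diameter less than $1/i$.

\medskip
\noindent\textbf{Claim 3.} For each $i$ and $n$ there are weights $q^i_n(A)>0$, $A\in\PP^i_n$, of sum at most $1$, such that every $\mu\in\EE_T(\XX)$ satisfies
\[
        \limsup_{n\to\infty}\frac1n\log\frac{\mu(\PP^i_n(x))}{q^i_n(\PP^i_n(x))}\le0
        \quad\text{for $\mu$-a.e.\ }x.
\]

\noindent\textit{Proof of Claim 3.} This is the usual universal mixture \cite{Rya88}. Consider the Markov chains of finite order on the alphabet $\PP^i$ with uniform initial law and positive rational transition probabilities. There are countably many. Mix them with positive weights, and let $q^i_n(A)$ be the probability of the word that names $A$.

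For each chain, Birkhoff's theorem shows that $-\frac1n\log$ of the probability of the name of $x$ converges $\mu$-a.e.\ to the cross-entropy. The infimum of the cross-entropies over chains of order $k$ is $H_\mu(\PP^i_{k+1})-H_\mu(\PP^i_k)$, which tends to $h_\mu(\PP^i)$. Hence $\limsup-\frac1n\log q^i_n(\PP^i_n(x))\le h_\mu(\PP^i)$ a.e. Now use the SMB theorem.
\qed

\medskip
Fix $i$, $n$ and a rational $r>0$. For $A\in\PP^i_n$ consider the closed set $K(A)=\{y:\inf_{x\in A}d_n(x,y)\le r\}$. Then
\begin{equation}\label{eq:K}
        B_n(x,r)\subset K(A)\subset B_n(x,r+1/i)\qquad\text{for }x\in A.
\end{equation}
The function
\[
        \nu\longmapsto\sum_{A\in\PP^i_n}q^i_n(A)\log\bigl(e^{-n^2}+\nu(K(A))\bigr)
\]
is upper semicontinuous on the compact convex set $\MM_T(\XX)$. Let $\nu_{i,r,n}$ be a maximizer. Differentiating along the segment from $\nu_{i,r,n}$ to any $\nu'\in\MM_T(\XX)$ gives
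\begin{equation}\label{eq:optimal}
        \sum_{A\in\PP^i_n}q^i_n(A)\,
        \frac{e^{-n^2}+\nu'(K(A))}{e^{-n^2}+\nu_{i,r,n}(K(A))}\le1.
\end{equation}
Choose positive numbers $w_{i,r}$ such that
\[
        \nu_*=\sum_{i,r,n}w_{i,r}\,n^{-2}\,\nu_{i,r,n}
\]
has total mass one. This measure is invariant, and its construction involves only the system.

\medskip
\noindent\textbf{Claim 4.} Let $\mu\in\EE_T(\XX)$ and $\nu'\in\MM_T(\XX)$. For all $i$ and all rational $r>0$,
\[
        \uBK_{\nu_*}(x,r+1/i)\le\uBK_{\nu'}(x,r)\quad\text{for $\mu$-a.e.\ }x.
\]

\noindent\textit{Proof of Claim 4.} Let $Y_n(x)$ be the term of \eqref{eq:optimal} indexed by $A=\PP^i_n(x)$, divided by $\mu(A)$. Then $\int Y_n\,d\mu\le1$. By \eqref{eq:markov}, Claim 3 and \eqref{eq:K}, for $\mu$-a.e.\ $x$,
\[
        \nu'(B_n(x,r))\le e^{o(n)}\bigl(e^{-n^2}+\nu_{i,r,n}(B_n(x,r+1/i))\bigr).
\]
We may assume $\uBK_{\nu'}(x,r)<\infty$, and then the term $e^{-n^2}$ is negligible. The claim follows from $\nu_*\ge w_{i,r}n^{-2}\nu_{i,r,n}$.
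\qed

\subsection{Step 5. Conclusion}

Given $\epsilon<\epsilon'$, choose a rational $r$ and an integer $i$ with $\epsilon<r<r+1/i<\epsilon'$. Apply Proposition~\ref{prop:key} with $r$ in place of $\epsilon'$, and then Claim 4. For all $\mu\in\EE_T(\XX)$ and $\nu\in\MM(\XX)$ this yields
\begin{equation}\label{eq:master}
        \esssup_x\ \uBK_{\nu_*}(x,\epsilon')\le\essinf_x\ \lBK_\nu(x,\epsilon),
\end{equation}
where both essential bounds refer to $\mu$.

In particular, for fixed $\nu$, the Borel set $\{x:\uBK_{\nu_*}(x,\epsilon')\le\lBK_\nu(x,\epsilon)\}$ has full measure for every ergodic measure. It therefore has full measure for every invariant measure. This is Theorem~\ref{thm:formula}(i). Taking $\nu=\mu$ and applying Lemma~\ref{lem:basic}(a) to $\nu_*$ gives the second assertion of Theorem~\ref{thm:main}.

Finally let $\mu$ be ergodic, and put $F(\epsilon)=\esssup_x\uBK_{\nu_*}(x,\epsilon)$. By \eqref{eq:master} and Lemma~\ref{lem:basic}(a),(b),
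\[
        F(\epsilon')\le\underline h^K_\mu(\epsilon,\delta)\le h^K_\mu(\epsilon,\delta)\le F(\epsilon).
\]
By \eqref{eq:master} with $\nu=\nu_*$, also
\[
        F(\epsilon')\le\lBK_{\nu_*}(x,\epsilon)\le\uBK_{\nu_*}(x,\epsilon)\le F(\epsilon)
        \quad\text{for $\mu$-a.e.\ }x.
\]
The function $F$ is finite and nonincreasing. Letting $\epsilon'\downarrow\epsilon$ at its points of continuity proves Theorem~\ref{thm:formula}(ii).

\section{Proof of Theorem~\ref{thm:endpoint}}

Let $\XX=\ZZ_2\times\{0,1\}^{\ZZ}$, and let $T$ be the product of the odometer and the shift. Let $\mu$ be the product of $m$ and the fair Bernoulli measure. We write $x=(\theta,\xi)$, $x'=(\theta',\xi')$, and so on.

\subsection{Step 1. The metric}

Put $e_i=\lceil\log_2(4i)\rceil$ and
\[
        V_i=\{\theta:(\theta\bmod2^{p_i})<2^{p_i-e_i}\},
        \qquad\text{so that}\quad\frac1{8i}\le m(V_i)\le\frac1{4i}.
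\]
Call $(\theta,\theta')$ \emph{special} if $v(\theta-\theta')=p_i$ and $\theta\in V_i$ for some $i$. This condition is symmetric, because membership in $V_i$ depends only on the residue modulo $2^{p_i}$. Set $g(\theta,\theta')=-2^{-v(\theta-\theta')-2}$ for special pairs and $g(\theta,\theta')=2^{-v(\theta-\theta')-2}$ for all other pairs. Define
\[
        d(x,x')=
        \begin{cases}
        \frac12\max\bigl\{2^{-v(\theta-\theta')},\ \sup_j2^{-|j|}|\xi_j-\xi'_j|\bigr\}&\text{if }\xi_0=\xi'_0,\\[1mm]
        1+g(\theta,\theta')&\text{if }\xi_0\ne\xi'_0.
        \end{cases}
\]

On each of the clopen sets $\{\xi_0=0\}$ and $\{\xi_0=1\}$ this is a compatible metric bounded by $1/2$. Between them it is at least $3/4$. To see that $d$ is a compatible metric on $\XX$, it therefore suffices to check
\[
        |g(\theta,\theta'')-g(\theta',\theta'')|\le2^{-v(\theta-\theta')-1}.
\]
Let $w=\min\{v(\theta-\theta''),v(\theta'-\theta'')\}$. If $v(\theta-\theta')>w$, both valuations equal $w$ and the left side is zero. Otherwise the left side is at most $2^{-w-1}\le2^{-v(\theta-\theta')-1}$.

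For $\theta\ne\theta'$, each of the conditions $d_n(x,x')<1$ and $d_n(x,x')\le1$ is equivalent to
\begin{equation}\label{eq:ball}
        \text{for every }j<n,\quad\xi_j=\xi'_j\ \text{ or }\ (\theta+j,\theta'+j)\text{ is special}.
\end{equation}
So open and closed Bowen balls of radius $1$ differ by null sets.

\subsection{Step 2. The two entropies}

Put $n_i=2^{p_i-e_i-1}$. The events $\{(\theta\bmod2^{p_i})<n_i\}$ involve disjoint sets of digits and have probability at least $1/(16i)$. Almost surely infinitely many of them occur. When the $i$th occurs, $\theta+j\in V_i$ for all $j<n_i$. Then $B_{n_i}(x,1)$ contains every $x'$ with $v(\theta-\theta')=p_i$, so its measure is at least $2^{-p_i-1}$. Since $p_i/n_i\to0$, we get $\lBK_\mu(1)=0$.

Now let $n$ be large, and let $i$ be the largest index with $p_i<n$. If $k<i$, visits to $V_k$ have period $2^{p_k}<n$ and frequency at most $1/4$. Hence every orbit segment of length $n$ visits $V_k$ at most $n/2$ times. Let $G_n$ be the set of $x$ for which $\theta,\dots,\theta+n-1$ also visits $V_i$ at most $n/2$ times. By Markov's inequality, $\mu(G_n)\ge1-2m(V_i)\to1$.

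Fix any centre $x'$. The points with $v(\theta-\theta')\ge n$ have measure $2^{-n}$. For any other $\theta$ allowed by $G_n$, condition \eqref{eq:ball} prescribes at least $n/2$ of the bits $\xi_j$. Thus
\[
        \mu(G_n\cap B_n(x',1))\le2^{-n}+2^{-n/2}.
\]
It follows that $N^\delta_\mu(n,1)\ge(\delta-o(1))2^{n/2-1}$, which proves Theorem~\ref{thm:endpoint}.

\section{Proof of Theorem~\ref{thm:profiles}}

Assume (i). Outside a countable set, Theorem~\ref{thm:main} gives $\kappa\le\varphi$, and $\varphi\le\psi$ is trivial. Lemma~\ref{lem:basic}(c) with $\nu=\nu_*$, together with Theorem~\ref{thm:formula}(ii), gives $\psi(\epsilon)\le\kappa(\epsilon/2)$ outside a countable set. This proves (ii).

Now assume (ii). Replace the three functions by their right-continuous versions, so that the inequalities hold everywhere. Choose $L>0$ such that all three vanish on $[L,\infty)$.

We shall build a random array of signs $+,-$, with two further symbols that lie near both signs. The symbol $*$ occurs in rare long runs and governs the lower local entropy. The symbol $\#$ has probability zero, but it is available for centres and governs the Katok entropy.

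\subsection{Step 1. Four points in the plane}

For $s\ge0$ put $a(s)=\sup\{\epsilon>0:\kappa(\epsilon)>s\}$, with $\sup\emptyset=0$. Define $b(s)$ from $\varphi$ and $c(s)$ from $\psi$ in the same way. By right-continuity,
\begin{equation}\label{eq:inverse}
        a(s)>\epsilon\iff s<\kappa(\epsilon),\quad
        b(s)>\epsilon\iff s<\varphi(\epsilon),\quad
        c(s)>\epsilon\iff s<\psi(\epsilon).
\end{equation}
These functions are nonincreasing, bounded by $L$, and tend to $0$ as $s\to\infty$. Condition (ii) gives $a\le b\le c\le2a$. In $\mathbb R^2$ with the maximum norm, put
\[
        z_\pm(s)=(\pm c(s)/2,\,0),\qquad z_*(s)=(0,b(s)),\qquad z_\#(s)=(0,a(s)).
\]
For each $s$ we then have
\begin{equation}\label{eq:distances}
        \|z_+-z_-\|=c,\qquad\|z_\pm-z_*\|=b,\qquad\|z_\pm-z_\#\|=a,\qquad\|z_*-z_\#\|\le a.
\end{equation}

\subsection{Step 2. The system}

Let $\Theta=\ZZ_2\setminus\ZZ$ and $u(\theta)=\sum_k\theta_k2^{-k-1}$. The function $u$ is uniformly distributed on $[0,1]$. It maps distinct residue classes modulo $2^q$ in $\Theta$ into distinct open dyadic intervals of length $2^{-q}$.

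Choose numbers $t_i\in2^{-i}\ZZ$, $t_i\ge0$, among which every nonnegative dyadic rational occurs infinitely often. Put
\[
        U_i=\{\theta\in\Theta:\theta_k=0\text{ for }p_i\le k<2p_i\},
        \qquad m(U_i)=2^{-p_i}.
\]
For an integer $l\ge0$, say that $(\theta,l)$ is \emph{masked by $i$} if $\theta\in U_i$ and $l+u(\theta)>t_i$. For given $l$, the second condition depends only on $\theta\bmod2^{p_i}$, and both together depend only on $\theta\bmod2^{2p_i}$. Say that $(\theta,l)$ is \emph{free} if it is masked by no $i$. Define
\[
        H(t)=\log2\sum_{l\ge0}m\{\theta:(\theta,l)\text{ is free},\ l+u(\theta)\le t\},
        \qquad
        s(\theta,l)=H(l+u(\theta)).
\]
The function $H$ is continuous and nondecreasing, and $H(0)=0$. It tends to infinity because $\sum_im(U_i)<1$. If $w\ge0$ and $t\ge0$ is least with $H(t)=w$, then $s(\theta,l)<w$ exactly when $l+u(\theta)<t$. Hence
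\[
        \log2\sum_{l\ge0}m\{\theta:(\theta,l)\text{ is free},\ s(\theta,l)<w\}=w.
\]
Let $\Lambda_n(\theta,w)$ be the set of \emph{sites} $(j,l)$, $0\le j<n$, such that $(\theta+j,l)$ is free and $s(\theta+j,l)<w$. Birkhoff's theorem gives, for each $w$,
\begin{equation}\label{eq:count}
        \frac{\log2}n\,|\Lambda_n(\theta,w)|\to w\qquad\text{for a.e.\ }\theta.
\end{equation}

Let $\Omega$ consist of all pairs $\omega=(\theta,\xi)$, where $\theta\in\Theta$ and $\xi=(\xi_{j,l})_{j,l\ge0}$ is any array with entries in $\{+,-,*,\#\}$. Put $S(\theta,\xi)=(\theta+1,(\xi_{j+1,l})_{j,l})$. Define a measure $\mathbb P$ on $\Omega$ as follows. Draw $\theta$ from $m$. Given $\theta$, let the entries $\xi_{j,l}$ with $(\theta+j,l)$ free be independent fair signs, and let all other entries be $*$. This is a factor of the product of the odometer and a Bernoulli shift, so $\mathbb P$ is invariant and ergodic.

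Let $\tau(\theta)\in\{0,1\}$ be the parity of $v(\theta)$, and put
\[
        f(\theta,\xi)=\Bigl(L\tau(\theta),\ \bigl(z_{\xi_{0,l}}(s(\theta,l))\bigr)_{l\ge0}\Bigr).
\]
We use the supremum norm on these sequences. The entry with index $l$ has norm at most $c(H(l))$, which tends to $0$. So the closure $E$ of $f(\Omega)$ is compact. Its diameter is at most $L$. Put $\Phi(\omega)=(f(S^j\omega))_{j\ge0}$, and define
\[
        \XX=\overline{\Phi(\Omega)}\subset E^{\{0,1,\dots\}},\qquad
        d(x,y)=\sup_{j\ge0}2^{-j}\|x_j-y_j\|,\qquad
        \mu=\Phi_*\mathbb P,
\]
with $T$ the shift. The measure $\mu$ is ergodic.

Let $\rho_n(x,y)=\max_{j<n}\|x_j-y_j\|$. For every $J$ we have $\rho_n\le d_n\le\max\{\rho_{n+J},2^{-J}L\}$. So at any fixed radius all the entropies may be computed with $\rho_n$. We write $\rho_n(\omega,\omega')$ for $\rho_n(\Phi\omega,\Phi\omega')$.

All entropies vanish at scales greater than $L$. It suffices to prove, for $0<\epsilon<\epsilon'<L$ and every $\delta$, that
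\begin{align}
        h^K_\mu(\epsilon',\delta)&\le\kappa(\epsilon),&
        \lBK_\mu(\epsilon')&\le\varphi(\epsilon),&
        \uBK_\mu(\epsilon')&\le\psi(\epsilon),\label{eq:upper}\\
        h^K_\mu(\epsilon,\delta)&\ge\kappa(\epsilon'),&
        \lBK_\mu(\epsilon)&\ge\varphi(\epsilon'),&
        \uBK_\mu(\epsilon)&\ge\psi(\epsilon').\label{eq:lower}
\end{align}
Indeed, these give the equalities in (i) at every common point of continuity of $\kappa,\varphi,\psi$ other than $L$.

\subsection{Step 3. Comparing odometer coordinates}

Fix $0<\epsilon<\epsilon'<L$ and put $\gamma=(\epsilon'-\epsilon)/3$. Choose an integer $l_0$ with $H(l_0)\ge\psi(\epsilon)$. Then $s(\theta,l)<\psi(\epsilon)$ implies $l<l_0$.

Call $\theta$ and $\theta'$ \emph{similar} if $\|z_\sigma(s(\theta,l))-z_\sigma(s(\theta',l))\|\le\gamma$ for all $l$ and all four symbols $\sigma$. When $\theta+j$ and $\theta'+j$ are similar, the distance between $\omega$ and $\omega'$ at the site $(j,l)$ is given by \eqref{eq:distances} at $s=s(\theta+j,l)$, up to an error $\gamma$.

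Let $R_q$ be the union of the nonzero residue classes modulo $2^q$ in which any two points are similar. Each of the monotone functions $a\circ H$, $b\circ H$, $c\circ H$ varies by more than $\gamma$ on at most $L/\gamma$ disjoint intervals. Hence
\begin{equation}\label{eq:R}
        m(\Theta\setminus R_q)\le(1+3L/\gamma)\,2^{-q}.
\end{equation}

\noindent\textbf{Claim 5.} If $\rho_n(\omega,\omega')<L$ and $n\ge2^{q+1}$, then $\theta\equiv\theta'\pmod{2^q}$.

\smallskip
\noindent\textit{Proof of Claim 5.} Suppose $k=v(\theta-\theta')<q$. Some $j<2^{k+2}\le n$ has $v(\theta+j)=k+1$. Then $v(\theta'+j)=k$, so $\tau(\theta+j)\ne\tau(\theta'+j)$ and $\rho_n(\omega,\omega')\ge L$.
\qed

\subsection{Step 4. The upper bounds}

Choose a finite Borel partition $\QQ$ of $\Theta$ with the following properties. Two points of one atom are similar and have the same value of $\tau$. For each $l<l_0$, they also agree on whether $(\cdot,l)$ is free and on whether $s(\cdot,l)<\kappa(\epsilon)$. Such a partition exists because $c(H(l))\le\gamma$ for large $l$. The odometer has zero entropy, so $m(\QQ_n(\theta))=e^{-o(n)}$ for a.e.\ $\theta$. Fix a $\mathbb P$-typical point $\omega=(\theta,\xi)$.

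\smallskip
\noindent\textit{Upper local entropy.}
Draw $\omega'$ from $\mathbb P$. Suppose that $\theta'\in\QQ_n(\theta)$ and that $\xi'=\xi$ on $\Lambda_n(\theta,\psi(\epsilon))$. By \eqref{eq:count}, this has probability $e^{-n\psi(\epsilon)-o(n)}$. At any other site with $j<n$, either both symbols are $*$, or $c\le\epsilon$ by \eqref{eq:inverse}. So $\rho_n(\omega,\omega')\le\epsilon+\gamma<\epsilon'$, and $\uBK_\mu(\epsilon')\le\psi(\epsilon)$.

\smallskip
\noindent\textit{Katok entropy.}
Draw $\omega'$ from $\mathbb P$, and then write $\#$ at every site with $s(\theta'+j,l)\ge\kappa(\epsilon)$. Let $\nu$ be the law of the image of the resulting point under $\Phi$. With probability $e^{-n\kappa(\epsilon)-o(n)}$ we have $\theta'\in\QQ_n(\theta)$ and $\xi'=\xi$ on $\Lambda_n(\theta,\kappa(\epsilon))$. In that case, at any other site with $j<n$, either both symbols are $*$, or $\xi'_{j,l}=\#$ and $a\le\epsilon$. Thus $\uBK_\nu(x,\epsilon')\le\kappa(\epsilon)$ for $\mu$-a.e.\ $x$. Lemma~\ref{lem:basic}(a) gives $h^K_\mu(\epsilon',\delta)\le\kappa(\epsilon)$.

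\smallskip
\noindent\textit{Lower local entropy.}
Given $\eta>0$, choose a dyadic rational $t$ with $\varphi(\epsilon)<H(t)<\varphi(\epsilon)+\eta$. Take a large $i$ with $t_i=t$, and put $p=p_i$ and $n=p^2$. By \eqref{eq:R}, the condition
\[
        \theta+j\in R_p\setminus\bigcup_{k\ge i}U_k\qquad\text{for all }j<n
\]
fails with probability $O(p^22^{-p})$. By Borel--Cantelli we may assume that it holds. Consider the points
\[
        \theta'\in U_i\setminus\bigcup_{k>i}U_k
        \qquad\text{with}\qquad\theta'\equiv\theta\pmod{2^p}.
\]
By independence of the digits, they form a set of measure at least $4^{-p}/2$.

No $\theta+j$ with $j<n$ is divisible by $2^p$, so adding $j$ to $\theta'$ changes no digit in a position $\ge p$. Hence $\theta'+j$ lies in $U_i$ and in no later $U_k$. It is similar to $\theta+j$, has the same value of $\tau$, and has the same masking by indices $k<i$. Consequently $(\theta'+j,l)$ is free exactly when $(\theta+j,l)$ is free and $l+u(\theta+j)<t$.

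These sites all belong to $\Lambda_n(\theta,\varphi(\epsilon)+\eta)$. Require $\xi'=\xi$ on them. At every other site with $j<n$ we have $\xi'_{j,l}=*$. There either $\xi_{j,l}=*$, or $s(\theta+j,l)\ge H(t)>\varphi(\epsilon)$ and so $b\le\epsilon$. Therefore
\[
        \mathbb P\{\omega':\rho_n(\omega,\omega')<\epsilon'\}
        \ge\tfrac12\,4^{-p}\,2^{-|\Lambda_n(\theta,\varphi(\epsilon)+\eta)|}.
\]
This holds for infinitely many $i$, and $p=o(n)$. So $\lBK_\mu(\epsilon')\le\varphi(\epsilon)+\eta$, which completes the proof of \eqref{eq:upper}.

\subsection{Step 5. The lower bounds}

Given $\eta>0$, choose $q$ with $l_0\,m(\Theta\setminus R_q)<\eta$. Let $\Lambda'_n(\theta,w)$ consist of the sites $(j,l)\in\Lambda_n(\theta,w)$ with $\theta+j\in R_q$. For $w\le\psi(\epsilon)$, Birkhoff's theorem and \eqref{eq:count} show that, for a.e.\ $\theta$ and all large $n$,
\begin{equation}\label{eq:count2}
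        2^{-|\Lambda'_n(\theta,w)|}\le e^{-n(w-\eta)}.
\end{equation}
Let $n\ge2^{q+1}$. If $\rho_n(\omega,\omega')<\epsilon+\gamma$, then by Claim 5 the points $\theta+j$ and $\theta'+j$ are similar at every site of $\Lambda'_n(\theta,w)$. So the two symbols at such a site cannot be at distance greater than $\epsilon'$ in \eqref{eq:distances}.

\smallskip
\noindent\textit{Katok entropy.}
Every $\rho_n$-ball of radius $\epsilon$ in $\XX$ lies in a $\rho_n$-ball of radius $\epsilon+\gamma$ centred at some $\Phi(\omega')$. On $\Lambda'_n(\theta,\kappa(\epsilon'))$ we have $c\ge b\ge a>\epsilon'$. So $\mathbb P$-almost every $\omega$ in this ball satisfies $\xi=\xi'$ there. Let $G_n$ be the set of $\omega$ for which \eqref{eq:count2} holds with $w=\kappa(\epsilon')$. Conditioning on $\theta$, we find that each ball meets $G_n$ in measure at most $e^{-n(\kappa(\epsilon')-\eta)}$. Since $\mathbb P(G_n)\to1$, it follows that $h^K_\mu(\epsilon,\delta)\ge\kappa(\epsilon')-\eta$.

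\smallskip
\noindent\textit{Lower local entropy.}
Fix a typical $\omega$ and draw $\omega'$ from $\mathbb P$, so that $\xi'$ contains no $\#$. On $\Lambda'_n(\theta,\varphi(\epsilon'))$ we have $c\ge b>\epsilon'$. Hence $\rho_n(\omega,\omega')<\epsilon$ forces $\xi'=\xi$ there. Given $\theta'$, the entries of $\xi'$ are independent, and each equals a prescribed sign with probability at most $1/2$. Thus \eqref{eq:count2} gives $\lBK_\mu(\epsilon)\ge\varphi(\epsilon')-\eta$.

\smallskip
\noindent\textit{Upper local entropy.}
With $\omega$ and $\omega'$ as before, take $n=2^{2p_i+1}$ for large $i$, so that $p_{i+1}=n^2$. The probability that $\theta'+j\in\bigcup_{k>i}U_k$ for some $j<n$ is at most $2n2^{-n^2}$. Suppose this does not happen and that $\rho_n(\omega,\omega')<\epsilon$. By Claim 5, $\theta'\equiv\theta\pmod{2^{2p_i}}$. So for $j<n$, the pair $(\theta'+j,l)$ is free whenever $(\theta+j,l)$ is.

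On $\Lambda'_n(\theta,\psi(\epsilon'))$ both arrays therefore carry signs. These signs agree, because $c>\epsilon'$ there. Hence
\[
        \mathbb P\{\omega':\rho_n(\omega,\omega')<\epsilon\}
        \le2n2^{-n^2}+e^{-n(\psi(\epsilon')-\eta)}
\]
for infinitely many $n$, and $\uBK_\mu(\epsilon)\ge\psi(\epsilon')-\eta$.

\smallskip
Letting $\eta\downarrow0$ gives \eqref{eq:lower} and finishes the proof of Theorem~\ref{thm:profiles}.

\end{document}
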